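\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fra}[1]{\mathfrak{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\id}{{\rm id}}
\newcommand{\III}{{\rm III}_1}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Non-hyperfinite Local Algebras in Four-dimensional Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ca A$ be a Haag--Kastler net on four-dimensional Minkowski space. Under a phase space condition and a scaling condition, its double cone algebras are, up to their centers, copies of the hyperfinite factor of type $\III$ (\cite{BDF}). We prove that this universality does not follow from the general axioms. There are inner continuous, weakly additive nets with a mass gap and the Bisognano--Wichmann property, all of whose double cone algebras are non-hyperfinite factors of type $\III$. Continuum many isomorphism classes of factors occur.

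We also determine how hyperfiniteness can depend on the size of the region. A set $S\subseteq(0,\infty)$ is the set of non-hyperfinite radii of an inner continuous net if and only if it is a union of intervals $(a,b]$. The examples come from an affine isometric action of a free product of cyclic groups on infinitely many generalized free fields. The invariant observables form a crossed product, and this crossed product remembers the group.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the isomorphism type of the algebra of observables of a bounded region in relativistic quantum field theory. We use the framework of Haag and Kastler (\cite{HK}, \cite{HM}), in the vacuum representation.

\begin{asm}\label{setting}
Let $V_+$ be the open forward light cone of Minkowski space $\bb R^4$. A double cone is a set $O=(x+V_+)\cap(x'-V_+)$ with $x'-x\in V_+$. Its radius $r(O)$ is half the proper time between its tips $x$ and $x'$, and $O^s$ is its image under the dilation by $s$ about its center. A {\bf net} consists of von Neumann algebras $\ca A(O)$ on a separable Hilbert space $\ca H$, a continuous unitary representation $U$ of the proper orthochronous Poincar\'e group $\ca P$, and a unit vector $\Omega$, subject to the following conditions.
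\begin{itemize}
\item $\ca A(O_1)\subseteq\ca A(O_2)$ if $O_1\subseteq O_2$.
\item $\ca A(O_1)$ and $\ca A(O_2)$ commute if $O_1$ and $O_2$ are spacelike separated.
\item $U(\gamma)\ca A(O)U(\gamma)^*=\ca A(\gamma O)$, and the translations have spectrum in $\overline{V_+}$.
\item $\Omega$ is $U$-invariant, spans the translation invariant vectors, and is cyclic for $\bigvee_O\ca A(O)$.
\item (Inner continuity) $\ca A(O)=\bigvee_{s<1}\ca A(O^s)$.
\end{itemize}
\end{asm}

\begin{rmk}
Double cones of equal radius are conjugate under $\ca P$, so the isomorphism class of $\ca A(O)$ depends only on $r(O)$. Inner continuity prevents one from altering the algebras of a single radius by hand.
\end{rmk}

The basic structure theorem is due to Buchholz, D'Antoni and Fredenhagen. It builds on \cite{Fre}, \cite{Con} and \cite{Haa}.

\begin{thm}[\cite{BDF}]\label{BDF}
Suppose that a net has the split property: there is a type {\rm I} factor between $\ca A(O^s)$ and $\ca A(O)$ for all $O$ and all $s<1$. Then every $\ca A(O)$ is hyperfinite. The split property follows from a nuclearity condition on the phase space. If the net also has a suitable scaling limit, $\ca A(O)$ is the tensor product of its center and the hyperfinite factor of type $\III$.
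\end{thm}

The theorem is the reason for saying that a single local algebra carries no information about the model. It leaves open whether a phase space condition is really needed for this conclusion. The split property can fail for infinitely many free fields (\cite{DL}). However, the algebras of those examples are generated by Weyl operators, so they remain hyperfinite. For diffeomorphism covariant nets on the circle, the split property is automatic (\cite{MTW}).

The closest earlier construction is that of Longo, Tanimoto and Ueda (\cite{LTU}), who brought free products of von Neumann algebras into the subject. They obtain non-local nets on the circle and wedge algebras in two dimensions. In the latter case, the double cone algebras are trivial for infinitely many identical free factors, and their non-triviality is left open for finitely many. We know of no earlier net in four dimensions with a non-hyperfinite local algebra.

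We construct such nets, and they have several further standard properties. A wedge $\ca W$ is a Poincar\'e transform of $\{x^1>|x^0|\}$. We write $\ca W'$ for the opposite wedge, and put $\ca A(\ca W):=\bigvee_{O\subseteq\ca W}\ca A(O)$.

\begin{dfn}\label{properties}
$(1)$ A net has the {\bf Reeh--Schlieder property} if $\Omega$ is cyclic for every $\ca A(O)$. It is {\bf weakly additive} if $\bigvee_x\ca A(O+x)=B(\ca H)$ for every $O$.

$(2)$ It has {\bf mass gap} $m>0$ if the spectrum of the translations on $\Omega^\perp$ lies in $\{k\in V_+\mid k^2\geq m^2\}$.

$(3)$ It has the {\bf Bisognano--Wichmann property} if $\ca A(\ca W)'=\ca A(\ca W')$, and the modular group of $(\ca A(\ca W),\Omega)$ is given by the boosts preserving $\ca W$, for every wedge $\ca W$.
\end{dfn}

A subset of $(0,\infty)$ will be called {\bf left-open} if it is a union of intervals of the form $(a,b]$. The whole half-line is an example.

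\begin{thm}[Main result]\label{main}
Let $m>0$, let $S\subseteq(0,\infty)$ be left-open, and let $\Pi$ be an infinite set of primes. There is a net $\ca A=\ca A_{S,\Pi}$ on $\bb R^4$ such that:
\begin{itemize}
\item[$(1)$] $\ca A$ has all the properties of Definition \ref{properties};
\item[$(2)$] every $\ca A(O)$ is a factor of type $\III$, and it is hyperfinite if and only if $r(O)\notin S$;
\item[$(3)$] if $r(O)\in S$, the isomorphism class of $\ca A(O)$ determines $\Pi$.
\end{itemize}
Conversely, for any net, the radii of the double cones with non-hyperfinite algebra form a left-open set.
\end{thm}

For $S=(0,\infty)$ we get continuum many nets in which no double cone algebra is hyperfinite, and no two of which have isomorphic double cone algebras.

\begin{rmk}
Two stronger axioms are outside the scope of the theorem. One is additivity for arbitrarily fine covers, and the other is Haag duality for double cones. Our construction does not provide them, and we do not know whether either of them forces hyperfiniteness in four dimensions. A loss of Haag duality is to be expected, because we use a spontaneously broken gauge symmetry (\cite{Rob}).
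\end{rmk}

The proof occupies three sections.

Section 2 contains the operator algebraic tools. A fixed point algebra is stably a crossed product as soon as the action has a fundamental domain. We introduce a group $G_\Pi$ with a rapidly growing cocycle, and recover it from its crossed products by a theorem of Popa and Vaes (\cite{PV}).

Section 3 treats one generalized free field, obtained from the free field in five dimensions. We need a local shift symmetry, and a decay estimate in the fifth direction.

In Section 4, the group $G_\Pi$ permutes and shifts infinitely many copies of this field. On a commutative subalgebra this is a nonsingular Gaussian action in the sense of Arano, Isono and Marrakchi (\cite{AIM}), and its dissipativity supplies the fundamental domain. We then add fields placed far away in the fifth direction, which restore the Reeh--Schlieder property for small regions.

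\begin{rmks}
$(1)$ All von Neumann algebras have separable predual, and $\otimes$ between them is the von Neumann tensor product. The hyperfinite ${\rm II}_1$ factor is $R$. An action of a group is outer if no element other than the identity $e$ acts by an inner automorphism.

$(2)$ Real inner products are written $(\cdot,\cdot)$. A complex Hilbert space is regarded as a real one through the real part of its inner product. Every Fock vacuum is denoted by $\Omega$, and its vector state by $\omega$.
\end{rmks}

\section{Preliminaries}

Nothing in this section refers to spacetime. We discuss Weyl algebras, fixed point algebras, and the groups which will act.

\subsection{Injective factors and Weyl algebras}

A von Neumann algebra on $\ca H$ is injective if it is the range of a conditional expectation defined on $B(\ca H)$. We use the following standard results freely.

\begin{fact}[\cite{Con}, \cite{Tak}]\label{injective}
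$(1)$ Injectivity is equivalent to hyperfiniteness. It passes to tensor products, tensor factors, corners, continuous cores, and weak closures of increasing unions. An algebra generated by a solvable group of unitaries is injective.

$(2)$ The tensor product of a type $\III$ factor with any factor is of type $\III$. A modular automorphism $\sigma_t$ of a type $\III$ factor is inner only for $t=0$.

$(3)$ A tensor product of automorphisms of two factors is inner only if both are inner.
\end{fact}

Let $\fra k$ be a complex Hilbert space. The Weyl operators $W(k)=e^{i\phi(k)}$, $k\in\fra k$, act on the symmetric Fock space over $\fra k$ and satisfy
$$W(k)W(k')=e^{-i\Imag\langle k,k'\rangle}W(k+k'),\qquad\omega(W(k))=e^{-\|k\|^2/2}.$$
For a closed real subspace $K$, we call $M(K):=\{W(k)\mid k\in K\}''$ a {\bf Weyl algebra}. It is injective by Fact \ref{injective}. Let $K'$ be the complement of $K$ with respect to $\Imag\langle\cdot,\cdot\rangle$.

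\begin{fact}[\cite{Ara1}]\label{Araki}
$M(K)'=M(K')$. The algebra $M(K)$ is a factor if and only if $K\cap K'=0$, and $\Omega$ is cyclic for it if and only if $K+iK$ is dense.
\end{fact}

The Fock space over a countable direct sum is the tensor product of the Fock spaces along their vacua, and $M(\bigoplus K_i)=\bigotimes M(K_i)$. In particular, a tensor product of Weyl factors is a Weyl factor.

\begin{lem}\label{shift}
Let $\lambda$ be a bounded real-linear functional on $K$. There is a unitary $w$ such that $wW(k)w^*=e^{i\lambda(k)}W(k)$ for $k\in K$, and $\|w^*\Omega-\Omega\|\leq\|\lambda\|/2$.
\end{lem}
\begin{proof}
Write $\lambda(k)=-2\Imag\langle h,k\rangle$ with $h\in\fra k$ and $\|h\|=\|\lambda\|/2$, and take $w=W(h)$. Then $\|w^*\Omega-\Omega\|^2=2-2e^{-\|h\|^2/2}\leq\|h\|^2$.
\end{proof}

Criteria of the next kind go back to Buchholz (\cite{Buc}); see also \cite{AY}. We give a direct proof. It compares two Gaussian states by adding classical noise to both, a device familiar from continuous variable quantum information.

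\begin{pro}\label{split}
Let $K_1$ and $K_2$ be closed real subspaces with $K_2\subseteq K_1'$, such that $M(K_1)$, $M(K_2)$ and $M(K_1)\vee M(K_2)$ are factors. Let $T:K_2\to K_1$ be the restriction of the real orthogonal projection onto $K_1$. If its trace norm satisfies $\|T\|_1<1/2$, then $x_1\otimes x_2\mapsto x_1x_2$ extends to an isomorphism
$$M(K_1)\otimes M(K_2)\cong M(K_1)\vee M(K_2).$$
\end{pro}
\begin{proof}
Let $V=K_1\oplus K_2$, with the direct sum inner product and symplectic form. Let $\fra A$ be the universal $C^*$-algebra of the Weyl relations over $V$, with generators $w_v$. The maps
$$J_0(k_1,k_2)=k_1\oplus k_2\in\fra k\oplus\fra k,\qquad J_1(k_1,k_2)=k_1+k_2\in\fra k$$
preserve the symplectic form. They give factor representations $\pi_j(w_v)=W(J_jv)$ and states $\nu_j=\omega\circ\pi_j$. We have to show that $\pi_0$ and $\pi_1$ are quasi-equivalent. Factor representations are quasi-equivalent or disjoint, and vector states of disjoint representations are at distance $2$. So it suffices to prove $\|\nu_0-\nu_1\|<2$.

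We have
$$\|J_0v\|^2=\|v\|^2,\qquad\|J_1v\|^2=\|v\|^2+(v,Dv),\qquad D=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}.$$
Hence $\|J_jv\|^2\geq\|v\|^2/2$. For $z\in V$, let $\theta_z$ be the automorphism $w_v\mapsto e^{i(z,v)}w_v$ of $\fra A$. The functional $J_jv\mapsto(z,v)$ has norm at most $\sqrt2\|z\|$, so Lemma \ref{shift} gives
$$\|\nu_j\circ\theta_z-\nu_j\|\leq\sqrt2\|z\|.$$

The positive and negative parts $D_\pm$ of $D$ have trace $\|T\|_1$. Let $z_\pm$ be centered Gaussian random vectors in $V$ with covariances $D_\pm$. The averaged states $\bb E[\nu_0\circ\theta_{z_+}]$ and $\bb E[\nu_1\circ\theta_{z_-}]$ coincide, since both take the value $\exp(-\frac12\|v\|^2-\frac12(v,D_+v))$ on $w_v$. Therefore
$$\|\nu_0-\nu_1\|\leq\sqrt2\,\bigl(\bb E\|z_+\|+\bb E\|z_-\|\bigr)\leq2\sqrt2\,\|T\|_1^{1/2}<2.$$
\end{proof}

\subsection{Fixed point algebras}

Let a countable group $G$ act on a von Neumann algebra $M$ by $\alpha$.

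\begin{dfn}
A projection $p\in M$ is {\bf fundamental} if the projections $\alpha_g(p)$, $g\in G$, are mutually orthogonal and have sum $1$.
\end{dfn}

Let $\lambda$ and $\rho$ be the left and right regular representations of $G$, and let $e_{g,h}$ be the matrix units of $B(\ell^2G)$. We realize $M\rtimes G$ as the algebra generated by $\pi(x)=\sum_g\alpha_g(x)\otimes e_{g,g}$, $x\in M$, and $1\otimes\rho_g$, $g\in G$. The commutation theorem for crossed products (\cite{Tak}, Section X.1) says that
$$M\rtimes G=(M\otimes B(\ell^2G))^{\alpha\otimes\Ad\lambda}.$$
The following statements are classical; the last one is a special case of \cite{AD}.

\begin{lem}\label{fixed}
$(1)$ If $M$ has a fundamental projection, then $M^G\otimes B(\ell^2G)\cong M\rtimes G$.

$(2)$ Suppose that $M$ is generated by $G$-invariant von Neumann subalgebras $M_s$ which contain a common fundamental projection. Then $M^G=\bigvee_sM_s^G$.

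$(3)$ If $M$ is a factor and $M\rtimes G$ is injective, then $G$ is amenable.
\end{lem}
\begin{proof}
$(1)$ Let $p$ be fundamental. The unitary $w=\sum_g\alpha_g(p)\otimes\lambda_g$ satisfies $(\alpha_g\otimes\id)(w)=(1\otimes\lambda_g^*)w$. Thus $X$ is fixed by $\alpha\otimes\Ad\lambda$ if and only if $w^*Xw$ is fixed by $\alpha\otimes\id$. In other words,
$$M^G\otimes B(\ell^2G)=w^*(M\rtimes G)w.$$

$(2)$ This identity holds for every $M_s$ with the same $w$, and $M\rtimes G=\bigvee_s(M_s\rtimes G)$.

$(3)$ Let $\Phi$ be a conditional expectation from $M\otimes B(\ell^2G)$ onto $M\rtimes G$, and let $E$ be the canonical expectation from $M\rtimes G$ onto $\pi(M)$. For $f\in\ell^\infty(G)$, the operator $1\otimes f$ commutes with $\pi(M)$. Hence $E\Phi(1\otimes f)$ is central in $\pi(M)$, and so it is a scalar. Both $E$ and $\Phi$ commute with $\Ad(1\otimes\rho_g)$. Therefore $f\mapsto E\Phi(1\otimes f)$ is a right invariant mean.
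\end{proof}

\subsection{The groups $G_\Pi$ and their crossed products}

For an infinite set $\Pi$ of primes, let $G_\Pi$ be the free product of the groups $\bb Z/q$, $q\in\Pi$. It is non-amenable and has no non-trivial finite normal subgroup. The orders of its non-trivial torsion elements form the set $\Pi$. It is an increasing union of virtually free groups, so it is weakly amenable with constant $1$ (see also \cite{BP}).

Put $G=G_\Pi$ and $I=G\times\Pi$. Left translation is a free action of $G$ on $I$. It gives an orthogonal representation $\xi\mapsto g\xi$ on $\ell^2_{\bb R}(I)$, which is a multiple of the regular one.

\begin{lem}\label{cocycle}
There are finitely supported vectors $c(g)\in\ell^2_{\bb R}(I)$, non-zero for $g\neq e$, such that $c(gh)=c(g)+gc(h)$ and
\begin{equation}\label{summable}
\sum_{g\in G}e^{-\|c(g)\|^2/8}<\infty.
\end{equation}
In particular, the cocycle $c$ is proper.
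\end{lem}
\begin{proof}
For $s\in\bb Z/q$, put $c(s)=\sqrt{8q}\,(\delta_{(s,q)}-\delta_{(e,q)})$. This is a cocycle on each free factor, so it extends to a cocycle on $G$. Let $g=s_1\cdots s_n$ be a reduced word with $s_j\in\bb Z/q_j$, and let $g_j=s_1\cdots s_j$. Then
$$c(g)=\sum_{j=1}^n\sqrt{8q_j}\,\bigl(\delta_{(g_j,q_j)}-\delta_{(g_{j-1},q_j)}\bigr).$$
The $2n$ points in this formula are distinct, because the $g_j$ are distinct and $q_j\neq q_{j+1}$. Thus $\|c(g)\|^2=16\sum_jq_j$. The sum (\ref{summable}) is at most $\sum_{n\geq0}\vartheta^n$, where
$$\vartheta=\sum_{q\in\Pi}(q-1)e^{-2q}\leq\sum_{q\geq2}e^{-q}<1.$$
\end{proof}

The one deep result needed to distinguish our factors is the following.

\begin{fact}[\cite{PV}, Theorem 1.6]\label{PV}
Let $H$ be a weakly amenable countable group with a proper cocycle into a multiple of its regular representation. Let $M=Q\rtimes H$ for a trace preserving action on a finite von Neumann algebra $Q$, and let $P\subseteq M$ be an injective subalgebra. Then either $L^2(M)$ has a non-zero $P$-$Q$-subbimodule of finite dimension over $Q$, or the algebra generated by the normalizer of $P$ is amenable relative to $Q$.
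\end{fact}

If $Q$ is injective, the second alternative implies that the normalizer generates an injective algebra. The next lemma is an application of the kind made in \cite{IPP} and \cite{PV}. We include the argument.

\begin{lem}\label{II1}
Let $G=G_\Pi$ and $H=G_{\Pi'}$ act outerly on $R$. If $R\rtimes G\cong R\rtimes H$, then $\Pi=\Pi'$.
\end{lem}
\begin{proof}
Write $M=P\rtimes G=Q\rtimes H$ with $P\cong Q\cong R$, and let $u_g$, $v_h$ be the canonical unitaries. By outerness, $P'\cap M=Q'\cap M=\bb C$. By Lemma \ref{fixed}, $M$ is not injective. All bimodules below are $P$-$Q$-subbimodules of $L^2(M)$.

If $\ca K$ is a non-zero bimodule, the bimodules $\ca Kv_h$ span a dense subspace of $L^2(M)$. Indeed, their closed span is invariant under $P$ on the left and $M$ on the right, so its projection lies in $P'\cap M$. In the same way, the bimodules $u_g\ca K$ span a dense subspace.

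Fact \ref{PV} gives a non-zero bimodule $\ca K_1$ of finite dimension over $Q$. Exchanging $P$ and $Q$ and taking adjoints, we get a non-zero bimodule $\ca K_2$ of finite dimension over $P$. Some $\ca K_1v_h$ is not orthogonal to $\ca K_2$. The polar decomposition of the projection from one to the other produces a non-zero bimodule of finite dimension on both sides. Such a bimodule is a finite sum of irreducible ones.

So the set $\ca X$ of isomorphism classes of irreducible bimodules of finite dimension on both sides is non-empty. The groups $G$ and $H$ act on it by $\ca K\mapsto u_g\ca K$ and $\ca K\mapsto\ca Kv_h^*$, and the actions commute. Irreducible bimodules which are not orthogonal are isomorphic. Hence each action is transitive, by the second paragraph.

If $u_g\ca K\cong\ca K$, then the $P$-$P$-bimodule $u_gL^2(P)$ embeds in $\ca K\otimes_Q\overline{\ca K}$. The latter has finite dimension, and the bimodules $u_gL^2(P)$ are irreducible and mutually non-isomorphic. Thus the stabilizers in $G$ are finite. They are all equal, since $G$ commutes with the transitive action of $H$. So they form a finite normal subgroup, which must be trivial. The same holds for $H$. Two groups with commuting simply transitive actions are isomorphic. Therefore $G\cong H$, and $\Pi=\Pi'$.
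\end{proof}

\begin{pro}\label{recover}
Let $G=G_\Pi$ act outerly on an injective factor $F$, and let $E$ be an injective factor of type $\III$. Then $M=(F\rtimes G)\otimes E$ is a non-injective factor of type $\III$, and its isomorphism class determines $\Pi$.
\end{pro}
\begin{proof}
Write $M=N\rtimes_\beta G$, where $N=F\otimes E$ and $\beta=\alpha\otimes\id$. The action $\beta$ is outer, so $M$ is a factor. It is of type $\III$ by Fact \ref{injective}, and non-injective by Lemma \ref{fixed}. In view of Lemma \ref{II1}, it remains to show that every non-zero finite corner of the continuous core of $M$ has the form $R\rtimes G$ for an outer action.

\medskip\noindent
\underline{The core:} Fix a faithful normal product state on $N$, with modular group $\sigma$. The core $Q=N\rtimes_\sigma\bb R$ is an injective ${\rm II}_\infty$ factor. The action $\beta$ has a canonical extension $\wt\beta$ to $Q$, which preserves the trace and commutes with the dual action $\theta$. The core of $M$ is $Q\rtimes_{\wt\beta}G$ (\cite{HS}, \cite{Tak}).

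Suppose that $\wt\beta_g=\Ad w$. Each $\theta_s(w)$ implements the same automorphism, so $\theta_s(w)=e^{-ist}w$ for some $t\in\bb R$. Hence $w$ is the product of a unitary of $N=Q^\theta$ and the canonical unitary implementing $\sigma_t$. It follows that $\beta_g\circ\sigma_{-t}$ is inner on $F\otimes E$. By Fact \ref{injective}, the second tensor factor forces $t=0$, and then the first forces $g=e$. So $\wt\beta$ is outer, and $Q\rtimes G$ is a ${\rm II}_\infty$ factor.

\medskip\noindent
\underline{The corners:} A non-zero finite projection of $Q\rtimes G$ is equivalent to a projection $p\in Q$. For $q\in\Pi$, the fixed point algebra $Q^{\bb Z/q}$ is a ${\rm II}_\infty$ factor on which the trace is semifinite. Choose in it a projection $p_q$ with the same trace as $p$, and choose a unitary $w_q\in Q$ with $w_qp_qw_q^*=p$. Let $u_g$ be the canonical unitaries of $Q\rtimes G$. The representations $s\mapsto w_qu_sw_q^*$ of the groups $\bb Z/q$ commute with $p$. They extend to a representation $u'$ of the free product, which commutes with $p$ and satisfies $u'_gu_g^*\in Q$. Therefore
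$$p(Q\rtimes G)p=pQp\rtimes_{\Ad u'}G.$$
Here $pQp\cong R$. The action is outer, because an automorphism of a factor which is inner on an invariant non-zero corner is inner.
\end{proof}

\section{The case of one field}

We fix $m>0$ and consider the free scalar field of mass $m$ on five-dimensional Minkowski space $\bb R^5=\bb R^4\times\bb R$. The extra space coordinate is $y$, its unit vector is $\mathbf e$, and $\ca P$ acts on the first factor.

\subsection{The local subspaces}

Let $\fra h$ be the one-particle space, and let $[f]\in\fra h$ be the vector of a real test function $f\in C_c^\infty(\bb R^5)$. For an open set $N\subseteq\bb R^5$, let $K(N)$ be the closure of $\{[f]\mid\operatorname{supp}f\subseteq N\}$. Put $\mu=(m^2-\Delta)^{1/2}$ on the time zero hyperplane $\Sigma\cong\bb R^4$. The following properties of the massive free field hold in every dimension.

\begin{fact}[\cite{Ara2}, \cite{BW}, \cite{BGL}]\label{free}
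$(1)$ The assignment $N\mapsto K(N)$ is covariant under the Poincar\'e group of $\bb R^5$. If $N_1$ and $N_2$ are spacelike separated, then $K(N_1)\subseteq K(N_2)'$.

$(2)$ $K(N)+iK(N)$ is dense for every non-empty $N$.

$(3)$ For a wedge $N$ of $\bb R^5$, we have $K(N)'=K(N')$, and the modular group of $(M(K(N)),\Omega)$ is given by the boosts of $N$.

$(4)$ Let $(f_0,f_1)$ be the Cauchy data on $\Sigma$ of the solution obtained by applying the causal propagator to $f$. The map $[f]\mapsto(f_0,f_1)$ identifies $\fra h$ with the real Sobolev space $H^{1/2}(\Sigma)\oplus H^{-1/2}(\Sigma)$, and
$$\|[f]\|^2=\tfrac12\bigl(\|\mu^{1/2}f_0\|_2^2+\|\mu^{-1/2}f_1\|_2^2\bigr).$$
The form $\Imag\langle[f],[f']\rangle$ is a non-zero multiple of $\int_\Sigma(f_0f_1'-f_1f_0')$. If $N$ is the domain of dependence of an open set $B\subseteq\Sigma$, then $K(N)$ is the closure of $C_c^\infty(B)\oplus C_c^\infty(B)$.
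\end{fact}

On $\fra h$, the four-momentum satisfies $k^2=m^2+k_y^2\geq m^2$. This will give the mass gap.

For a double cone $O\subseteq\bb R^4$, let $\wt O$ be the double cone of $\bb R^5$ with the same tips. The assignment $O\mapsto\wt O$ is increasing and $\ca P$-equivariant. Moreover, $\wt O+y\mathbf e\subseteq O\times\bb R$ for all $y$. We say that $O$ is standard if its tips are $(\pm r(O),0,0,0)$.

\begin{lem}\label{factor}
$M(K(N))$ is a factor for $N=\wt O+y\mathbf e$, for $N=O\times\bb R$, and for $N=\wt O\cup(\wt O+y\mathbf e)$ with $y>2r(O)$.
\end{lem}
\begin{proof}
By covariance, we may take $O$ standard. Then $N$ is the domain of dependence of an open set $B\subseteq\Sigma$ with smooth boundary: a ball, a cylinder, or two balls with disjoint closures. The Cauchy data of a vector in $K(N)$ are supported in $\overline B$. Those of a vector in $K(N)'$ vanish on $B$. So a vector in $K(N)\cap K(N)'$ consists of two elements of $H^{-1/2}$ supported in $\partial B$.

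Such an element is zero. After localizing and flattening the boundary, its Fourier transform is a polynomial in the normal frequency. No non-zero polynomial is square integrable in that variable against the weight $(1+|\xi|^2)^{-1/2}$. Now Fact \ref{Araki} applies.
\end{proof}

\subsection{The shift functional}

Adding a constant to a field is the classical example of a spontaneously broken symmetry (\cite{Str}). The fifth direction makes it available in the presence of a mass gap. The function $e^{my}$ solves the Klein--Gordon equation on $\bb R^5$, and it is $\ca P$-invariant.

\begin{lem}\label{functional}
The formula $L([f])=\int_{\bb R^5}f\,e^{my}$ defines a non-zero bounded real-linear functional on each $K(\wt O)$. These functionals are compatible with inclusions, and invariant under $\ca P$.
\end{lem}
\begin{proof}
Every double cone lies in a standard one, so it suffices to prove the bound when $O$ is standard. Choose $\chi\in C_c^\infty(\Sigma)$ equal to $1$ on $\wt O\cap\Sigma$. If $f$ is supported in $\wt O$, Green's formula gives
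$$\Bigl|\int_{\bb R^5}f\,e^{my}\Bigr|=\Bigl|\int_\Sigma f_1\,\chi e^{my}\Bigr|\leq\sqrt2\,\|[f]\|\,\|\mu^{1/2}(\chi e^{my})\|_2.$$
The other assertions can be read off from the defining formula.
\end{proof}

\subsection{Decay in the fifth direction}

Let $T_y:K(\wt O+y\mathbf e)\to K(\wt O)$ be the restriction of the real orthogonal projection.

\begin{lem}\label{decay}
For fixed $O$, we have $\|T_y\|_1\to0$ as $y\to\infty$.
\end{lem}
\begin{proof}
Take $O$ standard and $\chi$ as above, and let $\tau_y$ be the translation by $y\mathbf e$. For $s=\pm1$ and $\varphi,\psi\in C_c^\infty(\wt O\cap\Sigma)$, we have in $L^2(\Sigma)$
$$(\varphi,\mu^s\tau_y\psi)=(\mu^{s/2}\varphi,A_{s,y}\,\mu^{s/2}\psi),\qquad A_{s,y}:=\mu^{-s/2}\chi\,\mu^s\tau_y\,\chi\,\mu^{-s/2}.$$
By Fact \ref{free} $(4)$, the operator $T_y\tau_y$ on $K(\wt O)$ is therefore orthogonally equivalent to a compression of $A_{1,y}\oplus A_{-1,y}$.

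The convolution kernel $\kappa_s$ of $\mu^s$ is the inverse Fourier transform of the symbol $(m^2+|\xi|^2)^{s/2}$. Away from the origin it is smooth, and it decreases rapidly together with all its derivatives. Hence the kernel $\chi(z)\kappa_s(z-z'-y\mathbf e)\chi(z')$ is a Schwartz function of $(z,z')$ for large $y$, and tends to $0$ in the Schwartz space. Since $m>0$, the operators $\mu^{-s/2}$ in the two variables are continuous on that space. The trace norm is a continuous seminorm on Schwartz kernels, so $\|A_{s,y}\|_1\to0$.
\end{proof}

\section{The case of infinitely many fields}

\subsection{The setting and the statement for one interval}

Fix $\Pi$ and numbers $0<a<b<\infty$. Let $G=G_\Pi$, $I$ and $c$ be as in Section 2.3. We work on the Fock space over
$$\fra k=\ell^2(I)\otimes\fra h=\bigoplus_{i\in I}\fra h,$$
with the second quantized representation $U$ of $\ca P$. For a double cone $O$, put
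$$\ca F(O)=M\Bigl(\bigoplus_{i\in I}K(\wt O)\Bigr),\qquad\ca D(O)=M\Bigl(\bigoplus_{i\in I}K(O\times\bb R)\Bigr).$$
Both $\ca F$ and $\ca D$ are nets, by Fact \ref{free}. They are inner continuous because test functions have compact support. Their algebras are factors by Lemma \ref{factor}, and $\Omega$ is cyclic and separating for them. We have $\ca F(O)\subseteq\ca D(O)$.

The net of Theorem \ref{main} will be a tensor product, with one factor for each interval in a partition of $S$. The following theorem provides these factors.

\begin{thm}\label{interval}
There is a net $\ca B$ on the Fock space over $\fra k$, with the above $U$ and $\Omega$, such that:
\begin{itemize}
\item[$(1)$] $\ca B$ has the Reeh--Schlieder property, and $\ca B(\ca W)=\ca D(\ca W)$ for every wedge $\ca W$;
\item[$(2)$] if $r(O)\notin(a,b]$, then $\ca B(O)$ is a Weyl factor;
\item[$(3)$] if $r(O)\in(a,b]$, then $\ca B(O)\otimes B(\ell^2G)\cong(\ca F(O)\rtimes G)\otimes\ca C(O)$, where the action of $G$ is outer and $\ca C(O)$ is a Weyl factor.
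\end{itemize}
\end{thm}

We prove it in the next three subsections.

\subsection{The action of $G$}

Choose a double cone $O_0$ of radius $a$, and a unit vector $k_0\in K(\wt O_0)$ with $L(k_0)>0$. Put $L_0=L/L(k_0)$.

\begin{lem}\label{action}
There is an action $\alpha$ of $G$ on each $\ca F(O)$ such that
\begin{equation}\label{alpha}
\alpha_g\bigl(W(\xi\otimes k)\bigr)=e^{-i(c(g),g\xi)L_0(k)}\,W(g\xi\otimes k)
\end{equation}
for $\xi\in\ell^2_{\bb R}(I)$ and $k\in K(\wt O)$. These actions are compatible with inclusions of double cones, and commute with $\Ad U(\gamma)$ for $\gamma\in\ca P$.
\end{lem}
\begin{proof}
The permutation $g$ of the tensor factors is an automorphism of $\ca F(O)$. Follow it by the automorphism which Lemma \ref{shift} associates with the functional $\xi\otimes k\mapsto-(c(g),\xi)L_0(k)$. This functional is bounded by Lemma \ref{functional}. We obtain a normal automorphism satisfying (\ref{alpha}).

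The remaining assertions can be checked on the generators $W(\xi\otimes k)$. The identity $\alpha_g\alpha_h=\alpha_{gh}$ follows from
$$(c(g),gh\xi)+(c(h),h\xi)=(c(gh),gh\xi).$$
Compatibility and covariance follow from Lemma \ref{functional}.
\end{proof}

\begin{lem}\label{outer}
The action of $G$ on $\ca F(O)$ is outer.
\end{lem}
\begin{proof}
Suppose that $\alpha_g=\Ad v$ with $g\neq e$ and $v\in\ca F(O)$. For an operator $x$ on the Fock space over $\fra h$, let $x_i$ be its copy in the $i$-th tensor factor. Choose $x\in M(K(\wt O))$ with $\omega(x)=0$ and $\|x\Omega\|=1$. Since $c(g)$ is finitely supported,
$$vx_i=x_{gi}v$$
for all but finitely many $i$.

Let $\varepsilon=1/10$. The vacuum is cyclic for $M(K(\wt O))'$, so this algebra contains an operator $x'$ with $\|x\Omega-x'\Omega\|<\varepsilon$. By the Kaplansky density theorem, there is a contraction $v_0\in\ca F(O)$, acting on finitely many tensor factors, with
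$$\|(v-v_0)\Omega\|<\frac{\varepsilon}{1+\|x\|+\|x'\|}.$$
Since $x_i'$ commutes with $v-v_0$, we get $\|(v-v_0)x_i\Omega\|\leq3\varepsilon$. We also have $\|x_{gi}(v-v_0)\Omega\|\leq\varepsilon$. Hence
$$\|v_0x_i\Omega-x_{gi}v_0\Omega\|\leq4\varepsilon$$
for all but finitely many $i$. Take such an $i$ for which $v_0$ acts trivially on the factors $i$ and $gi$. As $gi\neq i$ and $\omega(x)=0$, the two vectors are orthogonal. Each has norm $\|v_0\Omega\|>1-\varepsilon$, which is a contradiction.
\end{proof}

\subsection{A local fundamental projection}

Condition (\ref{summable}) is the sufficient condition for dissipativity of a nonsingular Gaussian action found in \cite{AIM}, following \cite{VW}. Here we can write down a fundamental domain. It is the event that, among the translates of the vacuum state, the vacuum itself has the greatest likelihood.

\begin{pro}\label{fundamental}
If $r(O)\geq a$, then $\ca F(O)$ contains a fundamental projection.
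\end{pro}
\begin{proof}
The double cone $O$ contains a Poincar\'e transform of $O_0$. By Lemma \ref{action}, it suffices to treat $O=O_0$.

The operators $W(\xi\otimes k_0)$, $\xi\in\ell^2_{\bb R}(I)$, generate a commutative $\alpha$-invariant subalgebra of $\ca F(O_0)$, on which $\omega$ is faithful. We regard it as the algebra of bounded random variables on a probability space. Then $X(\xi)=\phi(\xi\otimes k_0)$ is a centered Gaussian variable of variance $\|\xi\|^2$. By (\ref{alpha}) and $L_0(k_0)=1$,
$$\alpha_g(X(\xi))=X(g\xi)-(c(g),g\xi).$$
Put $Z_h=X(c(h))-\frac12\|c(h)\|^2$ for $h\in G$. The cocycle identity gives
\begin{align*}
\alpha_g(Z_h)&=X(gc(h))-(c(g),gc(h))-\tfrac12\|c(h)\|^2\\
&=Z_{gh}-Z_g.
\end{align*}
Let $p$ be the indicator of the event that $Z_h<0$ for all $h\neq e$. Then $\alpha_g(p)$ is the indicator of the event that $Z_h<Z_g$ for all $h\neq g$. These events are disjoint.

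It remains to see that $h\mapsto Z_h$ almost surely has a unique maximum. The Gaussian tail bound gives
$$\bb P(Z_h\geq0)\leq e^{-\|c(h)\|^2/8}.$$
By (\ref{summable}) and the Borel--Cantelli lemma, almost surely only finitely many $Z_h$ are non-negative. Since $Z_e=0$, the maximum is attained. For $g\neq h$, the variable $Z_g-Z_h$ is Gaussian with variance $\|c(g^{-1}h)\|^2>0$, so ties have probability zero.
\end{proof}

\subsection{The construction of $\ca B$}

The last proposition gives no invariant observables in double cones of radius less than $a$. To make the vacuum cyclic in those regions too, we use the same fields at distant values of $y$.

Let $O_1$ be the standard double cone of radius $b$. By Lemma \ref{decay} for $O_1$, we can choose numbers $y_i>2b$, $i\in I$, with
\begin{equation}\label{small}
\sum_{i\in I}\|T_{y_i}\|_1<\frac12.
\end{equation}
For every double cone $O$, put
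$$\ca C(O)=M\Bigl(\bigoplus_{i\in I}K(\wt O+y_i\mathbf e)\Bigr)\subseteq\ca D(O).$$
Translations along $\mathbf e$ commute with $\ca P$. So $\ca C$ is a net of Weyl factors, and it has the Reeh--Schlieder property by Fact \ref{free} $(2)$.

\begin{lem}\label{independent}
If $r(O)\leq b$, then multiplication extends to an isomorphism $\ca F(O)\otimes\ca C(O)\cong\ca F(O)\vee\ca C(O)$.
\end{lem}
\begin{proof}
The statement passes to smaller double cones and to Poincar\'e transforms, so we may take $O=O_1$. Apply Proposition \ref{split} to the two subspaces defining $\ca F(O_1)$ and $\ca C(O_1)$. They are symplectically orthogonal because $y_i>2b$. The three algebras in question are factors by Lemma \ref{factor}. The operator $T$ is $\bigoplus_iT_{y_i}$, and (\ref{small}) gives the required bound.
\end{proof}

\begin{dfn}
We set
$$\ca B(O):=\begin{cases}
\ca C(O)&(r(O)\leq a),\\
\ca F(O)^G\vee\ca C(O)&(a<r(O)\leq b),\\
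\ca D(O)&(b<r(O)).
\end{cases}$$
\end{dfn}

\begin{proof}[Proof of Theorem \ref{interval}]
\underline{Isotony, covariance and locality:} Each of the three expressions is increasing and covariant in $O$; for the second one we use Lemma \ref{action}. Each expression is contained in the next. The radius is $\ca P$-invariant, and it is increasing in $O$ by the reverse triangle inequality. Hence $\ca B$ is increasing and covariant. It is local, because $\ca B(O)\subseteq\ca D(O)$.

\medskip\noindent
\underline{Inner continuity:} For $s<1$ close to $1$, the double cones $O^s$ and $O$ fall under the same case. The nets $\ca C$ and $\ca D$ are inner continuous, so only $\ca F(O)^G$ with $r(O)>a$ needs attention. Put $s_0=a/r(O)$. By Proposition \ref{fundamental}, $\ca F(O^{s_0})$ contains a fundamental projection. It belongs to all the algebras $\ca F(O^s)$ with $s_0<s<1$, and these generate $\ca F(O)$. Lemma \ref{fixed} $(2)$ gives $\ca F(O)^G=\bigvee_{s_0<s<1}\ca F(O^s)^G$.

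\medskip\noindent
\underline{Statements $(1)$--$(3)$:} The vacuum is cyclic for $\ca C(O)\subseteq\ca B(O)$. A wedge is an increasing union of double cones of radius greater than $b$, so $\ca B(\ca W)=\ca D(\ca W)$. This proves $(1)$. Statement $(2)$ holds by definition. If $r(O)\in(a,b]$, Lemma \ref{independent} gives $\ca B(O)\cong\ca F(O)^G\otimes\ca C(O)$. Now $(3)$ follows from Proposition \ref{fundamental}, Lemma \ref{fixed} $(1)$ and Lemma \ref{outer}.
\end{proof}

\subsection{The tensor product over the intervals}

\begin{proof}[Proof of Theorem \ref{main}]
Each connected component of $S$ is an interval of positive length which does not contain its left endpoint. Hence $S$ is a disjoint union of at most countably many intervals $(a_n,b_n]$ with $0<a_n<b_n<\infty$. Let $\ca B_n$ be the net of Theorem \ref{interval} for $(a_n,b_n]$ and $\Pi$.

Let $\ca N$ be the net of the ordinary free scalar field of mass $m$ on $\bb R^4$. It has the properties of Definition \ref{properties}, and its double cone algebras are Weyl factors of type $\III$ (\cite{Ara2}, \cite{BW}, \cite{Fre}). We define
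$$\ca A(O):=\ca N(O)\otimes\bigotimes_n\ca B_n(O)$$
on the tensor product of the Fock spaces along their vacua. This is again a separable Fock space, with a second quantized representation of $\ca P$.

\medskip\noindent
\underline{Proof of $(1)$:} On the one-particle space we have $k^2\geq m^2$. This gives the spectrum condition, the mass gap and the uniqueness of the vacuum. Isotony, locality, covariance, inner continuity and the Reeh--Schlieder property pass from the tensor factors to $\ca A$.

By Theorem \ref{interval} $(1)$, the algebra $\ca A(\ca W)$ is the tensor product of $\ca N(\ca W)$ and copies of $M(K(\ca W\times\bb R))$. The set $\ca W\times\bb R$ is a wedge of $\bb R^5$, and its boosts are those of $\ca W$. Fact \ref{free} $(3)$ gives the Bisognano--Wichmann property.

Weak additivity follows from the usual positive energy argument. Let $M=\bigvee_x\ca A(O+x)$, and take $A\in M$ and $A'\in M'$. Writing $U(t)$ for the time translations, we have
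$$\langle\Omega,A'U(t)A\Omega\rangle=\langle\Omega,AU(-t)A'\Omega\rangle.$$
The two sides have bounded holomorphic extensions to opposite half-planes, so they are constant. Averaging over $t$ gives $\omega(A'A)=\omega(A')\omega(A)$. Since $\Omega$ is cyclic for $M$, and hence separating for $M'$, the operator $A'$ is a scalar.

\medskip\noindent
\underline{Proof of $(2)$ and $(3)$:} If $r(O)\notin S$, then $\ca A(O)$ is a Weyl factor with the tensor factor $\ca N(O)$. It is therefore hyperfinite and of type $\III$.

If $r(O)\in S$, there is exactly one $n$ with $r(O)\in(a_n,b_n]$. Let $\ca F_n$ and $\ca C_n$ be the nets used to construct $\ca B_n$. The type ${\rm III}$ factor $\ca N(O)$ is isomorphic to $\ca N(O)\otimes B(\ell^2G_\Pi)$. So Theorem \ref{interval} $(3)$ gives
$$\ca A(O)\cong(\ca F_n(O)\rtimes G_\Pi)\otimes E,\qquad E=\ca C_n(O)\otimes\ca N(O)\otimes\bigotimes_{n'\neq n}\ca B_{n'}(O).$$
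Here $E$ is a Weyl factor of type $\III$, and the action on the injective factor $\ca F_n(O)$ is outer. By Proposition \ref{recover}, $\ca A(O)$ is a non-hyperfinite factor of type $\III$ which determines $\Pi$.

\medskip\noindent
\underline{The converse:} Let $\ca A$ be any net, and suppose that $\ca A(O)$ is not hyperfinite. Assume that $\ca A(O^{s_j})$ is hyperfinite for a sequence $s_j\uparrow1$. Inner continuity and Fact \ref{injective} $(1)$ would then make $\ca A(O)$ hyperfinite. So $\ca A(O^s)$ is non-hyperfinite for all $s\leq1$ sufficiently close to $1$. This says that the non-hyperfinite radii form a left-open set.
\end{proof}

\end{document}
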